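\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\hh}{\mathfrak{h}}
\newcommand{\cle}{\mathcal{E}}
\newcommand{\clg}{\mathcal{G}}
\newcommand{\clh}{\mathcal{H}}
\newcommand{\veps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\begin{document}
\title{\textbf{Large deviation principles for fractional stochastic dynamical systems with coefficients of minimal regularity}}
\author{Claude}
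\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove a small noise large deviation principle for stochastic differential equations with a multiplicative, possibly degenerate, fractional Brownian noise of any Hurst parameter $H\in(\frac14,1)$. The diffusion coefficient need only be Lipschitz when $H\ge\frac12$, and of class $C_b^{1/(2H)}$ when $H<\frac12$. The principle holds for the whole flow, in every H\"older topology of order less than $H$. We construct the solution as the limit of smooth approximations, and show that the limit may fail to exist at any lower H\"older regularity. In the range where the equation has a pathwise meaning we also prove path-by-path uniqueness. The main tool is a forward-backward decomposition of fractional Brownian motion.
\end{abstract}

\section{Introduction}
This paper concerns the behavior, as $\veps\to0$, of the stochastic differential equation (SDE)
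\begin{equation}\label{sde}
X^\veps_t(x)=x+\int_0^tb(s,X^\veps_s(x))\,ds+\sqrt\veps\int_0^t\sigma(s,X^\veps_s(x))\,dB_s,\qquad t\in[0,1],\ x\in\RR^m,
\end{equation}
where $B$ is a $d$-dimensional fractional Brownian motion (fBm) with Hurst parameter $H$. For regular coefficients the integral is a Young integral if $H>\frac12$, a Stratonovich integral if $H=\frac12$, and a rough integral if $\frac14<H<\frac12$. For $H\le\frac14$ the canonical rough path over $B$ does not exist when $d\geq 2$ \cite{CQ}.

For It\^o equations, the large deviation principle (LDP) of Freidlin and Wentzell \cite{FW} requires only Lipschitz coefficients. The fractional theory has required considerably more. For $H>\frac12$, Budhiraja and Song \cite{BS} proved the LDP in $C([0,1]:\RR^m)$ under the conditions of Nualart and R\u{a}\c{s}canu \cite{NR}. These ask that $\nabla\sigma$ be locally H\"older in space of order greater than $\frac1H-1$, and that $\sigma$ and $\nabla\sigma$ be H\"older in time of order greater than $1-H$. For $\frac14<H\le\frac12$, an LDP follows from Lyons' continuity theorem \cite{L} and the LDP for the lifted noise \cite{LQZ,MS,FV2}, provided that $\sigma\in C_b^\gamma$ with $\gamma>1/H$.

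Both results thus need more than $1/H$ derivatives, and Davie \cite{D2} showed that the deterministic uniqueness theory breaks down below this exponent. The closest work beyond it is that of Matsuda and Perkowski \cite{MP} and Matsuda and Mayorcas \cite{MM}. The latter paper proves pathwise uniqueness for $H>\frac13$ and \emph{elliptic} $\sigma\in C^\gamma$ with $\gamma>\max\{\frac1{2H},\frac1H-1\}$. It leaves open path-by-path uniqueness, the existence of a flow, and stability in the coefficients. We know of no LDP for general multidimensional $\sigma$ below the exponent $1/H$.

We show that, with no ellipticity assumption, the right exponent is
\[
\gamma_H=\max\Big\{1,\frac1{2H}\Big\}.
\]
At this regularity, endpoint included, \eqref{sde} has a canonical solution flow (Theorem \ref{wp}) which satisfies the LDP (Theorem \ref{ldp}). At any lower regularity the construction fails (Theorem \ref{sharp}). In particular, for $H>\frac12$ the main theorem of \cite{BS}, together with the uniqueness of the Young solution to which it refers, remains true when every hypothesis on $\nabla\sigma$ is deleted. Our results do not cover the elliptic coefficients with $\gamma<1$ that are treated in \cite{MP,MM}.

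The proof starts from an identity $B=(U+V)/(2\sin\pi H)$, in which $U$ and $V$ are fBms, the increments of $U$ are independent of the past of $B$, and those of $V$ are independent of its future increments. It plays the role that the decomposition of Lyons and Zheng \cite{LZ} plays for reversible Markov processes. After integration over the initial point, a trajectory can be viewed as adapted in either direction of time, at the price of a Jacobian. As in Cruzeiro's work on quasi-invariant flows \cite{Cr}, this Jacobian involves only first derivatives of the coefficients. We obtain exponential bounds for integrals along the flow, which give Sobolev estimates with the correct dependence on $\veps$. The LDP then follows by exponential approximation.

Section 2 fixes notation and lists the results that we quote. The results are stated in Section 3 and proved in Section 4.

\section{Notation and Preliminaries}
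Throughout, $H\in(\frac14,1)$ and $\veps\in(0,1]$. All LDPs have speed $\veps^{-1}$, and rate functions have compact level sets.

\subsection{Function spaces}
For $\gamma=k+\theta$, with $k$ a nonnegative integer and $\theta\in(0,1]$, the space $C_b^\gamma$ consists of functions with bounded derivatives of orders $0,\dots,k$ whose $k$-th derivative is $\theta$-H\"older. Thus $C_b^1$ means bounded and Lipschitz. We write $O_R=\{|x|\le R\}$ and $\jb x=(1+|x|^2)^{1/2}$. The symbol $\nabla$ refers to the space variable. We fix a smooth function $\zeta$ that equals $1$ on $O_1$ and vanishes off $O_2$.

For $\alpha\in(0,1)$, let $\mathcal C^\alpha$ be the closure of the smooth paths $[0,1]\to\RR^m$ in the $\alpha$-H\"older norm (which includes the supremum norm). Let $\cle_\alpha=C(\RR^m:\mathcal C^\alpha)$. This is a Polish space under the seminorms
\[
\|\phi\|_{\alpha,R}=\sup_{|x|\le R}\|\phi(x)\|_{\mathcal C^\alpha},\qquad R\ge1.
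\]

\subsection{Fractional Brownian motion}
We may assume that $B$ is defined on all of $\RR$. For a step function $f$, the Wiener integral $B(f)=\int f\cdot dB$ has variance
\[
\|f\|_\hh^2=c_H\int_\RR|\hat f(\xi)|^2|\xi|^{1-2H}d\xi,\qquad \hat f(\xi)=\int e^{-i\xi t}f(t)\,dt,
\]
and it extends to the completion $\hh$ of the step functions. Functions on $[0,1]$ are extended by zero. We use the standard relations
\begin{align}
\|f\|_\hh&\le C\|f\|_{L^{1/H}} &&\text{if }H\ge\tfrac12,\label{hls}\\
\|f\|_\hh^2&=C\iint_{\RR^2}|f(t)-f(s)|^2|t-s|^{2H-2}\,ds\,dt &&\text{if }H<\tfrac12.\label{gag}
\end{align}
The first is the Hardy--Littlewood inequality (cf.\ \cite{MMV}), and the second follows from Plancherel's theorem.

The Cameron--Martin space $\clh_H$ consists of the paths $v_t=\EE(B_tB(f))$, $t\in[0,1]$, with $f\in\hh$. The norm $\|v\|_{\clh_H}$ is the least possible value of $\|f\|_\hh$. If $H\ge\frac12$, then \eqref{hls} and duality show that $v$ is absolutely continuous, with
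\begin{equation}\label{cm1}
\|v'\|_{L^{1/(1-H)}}\le C\|v\|_{\clh_H}.
\end{equation}
If $H<\frac12$, we fix $\rho\in(\frac2{1+2H},\frac1{2H})$. The embedding theorem of \cite{FV1} and scaling give
\begin{equation}\label{cm2}
\|v\|_{\rho\text{-var};[s,t]}\le C\|v\|_{\clh_H}(t-s)^H.
\end{equation}

\subsection{Equations with smooth coefficients}
When $H<\frac12$, the coefficient $\sigma$ will always be independent of $t$. A pair $(b,\sigma)$ is \emph{smooth} if it is bounded and has bounded derivatives of all orders in $(t,x)$. Let $\mathbf B$ be the canonical geometric rough path over $B$, and regard the columns $\sigma_1,\dots,\sigma_d$ of $\sigma$ as vector fields. We use the following facts.

\begin{itemize}
\item[(R1)] For a smooth pair, \eqref{sde} has a unique solution flow. A solution depends only on the coefficients near its range. It is a continuous function of the initial point, of the coefficients (in $C_b^5$), and of the driving rough path, uniformly for bounded initial points. This holds in the $p$-variation topologies with $p<4$ and in the H\"older topologies of order greater than $\frac14$ \cite[Chapters 10, 11]{FV}.

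\item[(R2)] Let $W^\delta$ be continuous centered processes, jointly Gaussian with $B$, such that the pairs $(W^{\delta,j},B^j)$, $1\le j\le d$, are independent. Suppose that for some $\varrho<2$ the covariance of $(W^\delta,B)$ has two-dimensional $\varrho$-variation on $[0,1]^2$ bounded uniformly in $\delta$, and that $\sup_t\EE|W^\delta_t-B_t|^2\to0$. Then the lift of $W^\delta$ converges in probability to $\mathbf B$ in $p$-variation, for every $p>2\varrho$ \cite[Chapter 15]{FV}.

\item[(R3)] The lifts of $\sqrt\veps B$ satisfy an LDP in the $\alpha$-H\"older rough path topology, for $\frac14<\alpha<H$. The rate function equals $\frac12\|v\|_{\clh_H}^2$ at the lift of $v\in\clh_H$ and is infinite elsewhere (\cite{MS,FV2} and \cite[Chapter 15]{FV}).
\end{itemize}

Equation \eqref{sde} has a pathwise meaning under either of the following conditions.
\begin{itemize}
\item[(P1)] $H>\frac12$, and $|\sigma(t,x)-\sigma(s,y)|\le C(|t-s|^\lambda+|x-y|)$ for some $\lambda\in(1-H,1]$.
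\item[(P2)] $H\le\frac12$, $\sigma$ is independent of $t$, and $\sigma\in C_b^\gamma$ for some $\gamma>\frac1H-1$.
\end{itemize}
Following Davie \cite{D2}, we call a continuous path $Y$ a \emph{pathwise solution} if, for some $C<\infty$ and $\theta>1$ and all $s<t$,
\begin{equation}\label{davie}
\Big|Y_t-Y_s-\int_s^tb(u,Y_u)du-\sum_{k=1}^{\lfloor1/H\rfloor}\veps^{k/2}\sum_{j_1,\dots,j_k}(\sigma_{j_1}\cdots\sigma_{j_k}\mathrm{id})(s,Y_s)\,\mathbf B^{j_1\dots j_k}_{s,t}\Big|\le C(t-s)^\theta.
\end{equation}
Under (P1), Young's estimate shows that these are exactly the solutions of the Young equation that are H\"older of order greater than $1-H$.
\begin{itemize}
\item[(R4)] Solutions for smooth pairs satisfy \eqref{davie} with $\theta>1$ depending only on $H$ and on $\lambda$ or $\gamma$. The constant $C$ depends in addition only on a H\"older norm of $\mathbf B$, on $\|b\|_\infty$ and $\|\sigma\|_\infty$, and on the constant in (P1) or the norm in (P2).
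\end{itemize}
This is the Euler estimate of \cite{D2} and \cite[Chapter 10]{FV}; under (P1) it is the usual a priori bound for Young equations. The drift is included by viewing $\int_0^\cdot b(u,Y_u)du$ as an additional Lipschitz driving path with constant vector fields.

\section{Results}
\subsection{A forward-backward decomposition of fBm}
We need the decomposition for a differentiable approximation of $B$. Put $\kappa=1/(2\sin\pi H)$.

\begin{proposition}\label{dec}
For each $\delta\ge0$ there are continuous centered processes $W=W^\delta$, $U$, $V$ on $[0,1]$, jointly Gaussian with $B$, with the following properties.
\begin{itemize}
\item[(a)] $U$ and $V$ are fBms with Hurst parameter $H$, and $W=\kappa(U+V)$.
\item[(b)] For $s<t$, the increment $U_t-U_s$ is independent of the increments of $W$ in $[0,s]$, and $V_t-V_s$ is independent of the increments of $W$ in $[t,1]$.
\item[(c)] If $\delta=0$, then $W=B$. If $\delta>0$, then $W$ has $C^1$ paths. As $\delta\to0$, its lift converges in probability to $\mathbf B$ in $p$-variation for some $p<4$.
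\end{itemize}
\end{proposition}

\subsection{Uniform estimates for smooth flows}
Fix $\alpha\in(0,H)$, $\eta\in(0,1)$, $p_0\ge2$, and $q\in[2,\infty)$ with $H-1/q>\alpha$. The \emph{size} of a smooth pair is $\|\ell\|_{L^q(0,1)}$, where
\[
\ell(t)=\begin{cases}|b(t,0)|+|\sigma(t,0)|+\|\nabla b(t,\cdot)\|_\infty+\|\nabla\sigma(t,\cdot)\|_\infty,&H\ge\frac12,\\[2pt]
\|b(t,\cdot)\|_{C_b^1}+\|\sigma\|_{C_b^{\gamma_H}},&H<\frac12.\end{cases}
\]
We take moments of order $p=p_0/\veps$. For a random field $\Xi$, set
\[
\tn\Xi_{\alpha,\eta,R}=\sup_t\big\|\,\|\Xi_t\|_{C_b^\eta(O_R)}\big\|_{L^p(\PP)}+\sup_{s<t}\frac{\big\|\sup_{O_R}|\Xi_t-\Xi_s|\,\big\|_{L^p(\PP)}}{(t-s)^\alpha}.
\]

\begin{proposition}\label{stab}
For every $K<\infty$ there are $\veps_0,c>0$ and constants $C_R$, $R\ge1$, such that the following holds for all $\veps\le\veps_0$. Let $\Phi,\Phi'$ solve \eqref{sde} for smooth pairs $(b,\sigma),(b',\sigma')$ of size at most $K$, and put $\Delta=\|\sup_x(|b-b'|+|\sigma-\sigma'|)\|_{L^q(0,1)}$. Then
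\[
\tn\Phi_{\alpha,\eta,R}\le C_R,\qquad\tn{\Phi-\Phi'}_{\alpha,\eta,R}\le C_R\Delta^c.
\]
\end{proposition}

\subsection{SDE with coefficients of minimal regularity}
\begin{assumption}\label{ass}
The functions $b,\sigma$ are Borel measurable, and there is $L<\infty$ for which the following hold.
\begin{itemize}
\item[(i)] For all $t,x,y$, we have $|b(t,0)|+|\sigma(t,0)|\le L$ and
\[
|b(t,x)-b(t,y)|+|\sigma(t,x)-\sigma(t,y)|\le L|x-y|.
\]
\item[(ii)] If $H<\frac12$, then also $|b|\le L$, $\sigma$ is independent of $t$, and $\|\sigma\|_{C_b^{1/(2H)}}\le L$.
\end{itemize}
\end{assumption}

An \emph{approximating sequence} is a sequence of smooth pairs $(b_n,\sigma_n)$ that satisfy Assumption \ref{ass} with a common constant and converge to $(b,\sigma)$ in $L^1(0,1)$ for each fixed $x$. To obtain one, mollify in $(t,x)$ and, if $H\ge\frac12$, multiply by $\zeta(x/n)$. The common Lipschitz and growth bounds imply that
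\begin{equation}\label{conv}
\Big\|\sup_{|x|\le M}(|b_n-b|+|\sigma_n-\sigma|)\Big\|_{L^q(0,1)}\to0\qquad\text{for all }M,q<\infty.
\end{equation}
Let $X^{\veps,n}$ be the solution of \eqref{sde} with coefficients $(b_n,\sigma_n)$.

\begin{theorem}\label{wp}
Let Assumption \ref{ass} hold and fix $\veps\in(0,1]$.
\begin{itemize}
\item[(a)] There is an adapted random field $X^\veps$ such that $X^{\veps,n}\to X^\veps$ in probability in $\cle_\alpha$, for every approximating sequence and every $\alpha<H$.
\item[(b)] Suppose also that (P1) or (P2) holds. Then almost surely, for all $x\in\RR^m$ simultaneously, $X^\veps(x)$ is the unique pathwise solution of \eqref{sde} starting from $x$.
\end{itemize}
\end{theorem}

For $v\in\clh_H$, consider the controlled equation
\begin{equation}\label{skel}
y_t=x+\int_0^tb(s,y_s)\,ds+\int_0^t\sigma(s,y_s)\,dv_s.
\end{equation}
If $H\ge\frac12$, this is an ordinary differential equation. If $H<\frac12$, it is a Young equation for continuous paths of finite $\rho$-variation. By Lemma \ref{lskel} below it has a unique solution, which we denote by $\clg(v)(x)$. We can now state our main result.

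\begin{theorem}\label{ldp}
Let $H\in(\frac14,1)$ and let Assumption \ref{ass} hold. For every $\alpha\in(0,H)$, the flows $X^\veps$ satisfy an LDP in $\cle_\alpha$ with rate function
\[
I(\phi)=\inf\big\{\tfrac12\|v\|_{\clh_H}^2:\ \clg(v)=\phi\big\},\qquad\inf\emptyset=\infty.
\]
In particular, for every $x$, the paths $X^\veps(x)$ satisfy an LDP in $\mathcal C^\alpha$ and in $C([0,1]:\RR^m)$ with rate function
\begin{equation}\label{rate}
I_x(y)=\inf\big\{\tfrac12\|v\|_{\clh_H}^2:\ (y,v)\text{ satisfies \eqref{skel}}\big\}.
\end{equation}
\end{theorem}

The exponent $\gamma_H$ cannot be lowered.

\begin{theorem}\label{sharp}
Let $0<\gamma<\gamma_H$. For suitable $m$ and $d$ there are a constant drift $b$ and smooth, time-independent $\sigma_n$, converging in $C_b^\gamma$ to some $\sigma$, such that for every $\veps\in(0,1]$ the sequence $X^{\veps,n}(0)$ fails to converge in probability in $C([0,1]:\RR^m)$. If $H\ge\frac12$, then moreover $X^\veps\equiv0$ is a subsequential limit that solves \eqref{sde} and does not satisfy the LDP with rate \eqref{rate}.
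\end{theorem}

\begin{remark}
The hypotheses of \cite{BS} imply Assumption \ref{ass} and (P1), so Theorems \ref{wp} and \ref{ldp} contain the main theorem of that paper. When neither (P1) nor (P2) holds, the solution of \eqref{sde} is by definition the limit in Theorem \ref{wp}(a). For $H<\frac12$, Theorem \ref{sharp} says that this limit can fail to exist below $\gamma_H$. It makes no claim about large deviations of subsequential limits in law.
\end{remark}

\section{Proofs}
\subsection{Proof of Proposition \ref{dec}}
The construction is componentwise, so take $d=1$. For a bounded multiplier $\mathfrak m$ with $\mathfrak m(-\xi)=\overline{\mathfrak m(\xi)}$, define the process $(\mathfrak mB)_t=B(f_t)$, where $\hat f_t=\mathfrak m\,\widehat{\one_{[0,t]}}$. Put
\[
a(\xi)=(i\xi)^{2H-1}+\delta i\xi,\qquad W=\frac{|\xi|^{2H-1}}{|a|}B,\qquad U=\frac{\bar a}{|a|}B,\qquad V=\frac a{|a|}B.
\]
(For $\delta>0$, $W$ has the law of a fractional Langevin particle with mass proportional to $\delta$.) The last two multipliers have modulus one, and $\mathrm{Re}\,a=\sin(\pi H)|\xi|^{2H-1}$. This proves (a), and shows that the multiplier of $W$ is at most $2\kappa$.

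Let $I,J$ be intervals with $J$ to the left of $I$, and write $U_I$ for the increment of $U$ over $I$. Then
\[
\EE(U_IW_J)=\EE(W_IV_J)=c_H\int_\RR\frac{F(i\xi)}{a(\xi)}\,d\xi,\qquad F(z)=\int_I\int_Je^{-z(t-s)}\,ds\,dt.
\]
In the half plane $\mathrm{Re}\,z\ge0$ we have $|F(z)|\le C\min\{1,|z|^{-2}\}$ and $\mathrm{Re}(z^{2H-1}+\delta z)\ge\sin(\pi H)|z|^{2H-1}$. Hence $F(z)/(z^{2H-1}+\delta z)$ is analytic in the open half plane. Its integral over the semicircle of radius $r$ is $O(r^{2-2H})$ as $r\to0$ and $O(r^{-2H})$ as $r\to\infty$. By Cauchy's theorem the covariances vanish, which proves (b).

Clearly $W=B$ if $\delta=0$. If $\delta>0$, the derivative of $W$ is stationary with spectral density $c_H|\xi|^{2H-1}/|a|^2$. This is $O(|\xi|^{1-2H})$ at zero and $O(|\xi|^{2H-3})$ at infinity. It is therefore integrable and has a moment of positive order, so the derivative has continuous paths.

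It remains to check the hypotheses of (R2). The multiplier of $W$ tends to $1$ pointwise, so $\sup_t\EE|W_t-B_t|^2\to0$ by dominated convergence. For $Y\in\{W,B\}$, let $G^Y_k$ be the covariance matrix of the increments of $Y$ over the family $\mathcal D_k$ of dyadic intervals of length $2^{-k}$. As quadratic forms, $0\le G_k^Y\le CG^B_k$. The Hilbert--Schmidt norms therefore satisfy
\[
\|G_k^Y\|^2\le C\|G_k^B\|^2\le C2^{k(1-4H)}\sum_{j=1}^{2^k}j^{4H-4}\le C2^{-4ck}
\]
for some $c>0$, because $H>\frac14$. For $Y,Y'\in\{W,B\}$, the Cauchy--Schwarz inequality in $L^2(\PP)^{\otimes2}$ gives
\[
\sum_{I\in\mathcal D_k,\,J\in\mathcal D_l}(\EE Y_IY'_J)^2=\Big\langle\sum_IY_I^{\otimes2},\sum_J(Y'_J)^{\otimes2}\Big\rangle\le\|G_k^Y\|\,\|G_l^{Y'}\|\le C2^{-2c(k+l)}.
\]
Thus the $\ell^\varrho$ norm of the array $(\EE Y_IY'_J)$ is at most $C2^{(k+l)(1/\varrho-1/2-c)}$. This is summable in $k,l$ if $\varrho<2$ is close to $2$. Up to endpoints, every interval is a union of nonoverlapping dyadic intervals, with at most two of each length. By Minkowski's inequality, the $\varrho$-variation of the covariance is bounded by a constant times the sum of these $\ell^\varrho$ norms, uniformly in $\delta$. \qed

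\subsection{Proof of Proposition \ref{stab}}
In this subsection, constants $C,c$ may depend on $H,m,d,\alpha,\eta,q,p_0,K$. They do not depend on $\veps$, $\delta$, $R$ or the particular coefficients. Dependence on $R$ is shown by a subscript. Fix $\delta>0$.

\begin{lemma}\label{lexp}
Let $f$ be an $\RR^d$-valued process on $[0,1]$ whose paths are Lipschitz between finitely many deterministic times. If $f_t$ is measurable with respect to the increments of $W$ in $[0,t]$ for each $t$, then
\[
\EE\exp\Big\{\int_0^1f\cdot dU-\frac12\|f\|_\hh^2\Big\}\le1.
\]
If instead $f_t$ is measurable with respect to the increments in $[t,1]$, the same inequality holds with $V$ in place of $U$.
\end{lemma}

\begin{proof}
First let $f=\sum_{k=0}^{n-1}f_k\one_{[t_k,t_{k+1})}$, with $f_k$ determined by $W$ on $[0,t_k]$. For $k<n$, let $\mathcal K_k$ be the Gaussian space generated by $W$ on $[0,t_k]$. Let $\mathcal K_n$ be the whole Gaussian space of $B$, and let $P_j$ be the projection onto $\mathcal K_{j+1}\ominus\mathcal K_j$. By Proposition \ref{dec}(b), the components of $u_k=U_{t_{k+1}}-U_{t_k}$ are orthogonal to $\mathcal K_k$. Hence
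\[
\int f\cdot dU=\sum_{j=0}^{n-1}\Big(\sum_{k\le j}f_k\cdot P_ju_k\Big).
\]
The $j$-th term is measurable with respect to $\mathcal K_{j+1}$, and it is centered Gaussian conditionally on $\mathcal K_j$. Since $U$ is an fBm, the conditional variances add up to $\|f\|_\hh^2$. Successive conditioning gives the claim, with equality.

In general, let $f^n$ be the left endpoint approximations of the right-continuous version of $f$, along partitions that contain the break points and have vanishing mesh. Pathwise, $f^n\to f$ uniformly, with uniformly bounded total variation. So $\int f^n\cdot dU\to\int f\cdot dU$, and $|\hat f^n(\xi)-\hat f(\xi)|\le\min\{o(1),O(|\xi|^{-1})\}$, which gives $\|f^n-f\|_\hh\to0$. Fatou's lemma finishes the proof for $U$. For $V$, reverse time.
\end{proof}

Take a smooth pair of size at most $K$, and let $X_t(x)$ solve the ordinary differential equation obtained from \eqref{sde} on replacing $B$ by $W$. Write $\sigma_0=b$. We lift the flow to $\mathcal M=\RR^m\times S^{m-1}\subset\RR^{2m}$ by
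\[
Z_t(x,e)=\Big(X_t(x),\frac{\nabla X_t(x)e}{|\nabla X_t(x)e|}\Big).
\]
Let $\mu$ be the probability measure on $\mathcal M$ proportional to $\jb x^{-m-1}dx\,de$, and let $\QQ=\mu\otimes\PP$. For $0\le j\le d$, define
\begin{gather*}
g_j=e\cdot(\nabla\sigma_j)e,\qquad A_j=\big(\sigma_j,\ (\nabla\sigma_j)e-g_je\big),\\
D_j=\mathrm{div}_\mu A_j=2\,\mathrm{div}\,\sigma_j-mg_j-(m+1)\frac{x\cdot\sigma_j}{\jb x^2}.
\end{gather*}
No second derivative of the coefficients appears here, and $|g_j|+|D_j|\le C\ell(t)$. We write $g=(g_1,\dots,g_d)$, and similarly $A$ and $D$. Inside time integrals and $\hh$-norms, functions on $[0,1]\times\mathcal M$ are evaluated at $(t,Z_t)$. The chain rule gives
\begin{equation}\label{lift}
dZ_t=A_0\,dt+\sqrt\veps\,A\,dW_t,\qquad\log|\nabla X_t(x)e|=\int_0^tg_0\,ds+\sqrt\veps\int_0^tg\cdot dW.
\end{equation}

\begin{lemma}\label{lkey}
Let $f:[0,1]\times\mathcal M\to\RR^d$ be deterministic, and smooth apart from finitely many jump times. Then, with $C$ independent of $f$,
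\begin{equation}\label{key}
\EE_\QQ\exp\Big\{\sqrt\veps\int_0^1f\cdot dW-C\veps\|f\|_\hh^2-C\|D\|_\hh^2\Big\}\le C.
\end{equation}
\end{lemma}

\begin{proof}
Put $u=\kappa\sqrt\veps(2f-D)$. Applying Lemma \ref{lexp} for each initial point gives
\begin{equation}\label{fw}
\EE_\QQ\exp\Big\{\int u\cdot dU-\tfrac12\|u\|_\hh^2\Big\}\le1.
\end{equation}
The map $Z_1$ is a diffeomorphism of $\mathcal M$. By Liouville's formula, its Jacobian with respect to $\mu$ is
\[
J=\exp\Big\{\int_0^1D_0\,dt+\sqrt\veps\int_0^1D\cdot dW\Big\}.
\]
For fixed $z'\in\mathcal M$, the point $Z_t(Z_1^{-1}(z'))$ is found by solving the equation backward from time $1$. It therefore depends only on the increments of $W$ in $[t,1]$. Apply the second part of Lemma \ref{lexp} along this trajectory, integrate against $\mu(dz')$, and substitute $z'=Z_1(z)$ for each realization of the noise. We get
\begin{equation}\label{bw}
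\EE_\QQ\Big[J\exp\Big\{\int u\cdot dV-\tfrac12\|u\|_\hh^2\Big\}\Big]\le1.
\end{equation}
Since $\kappa(U+V)=W$, the geometric mean of the integrands in \eqref{fw} and \eqref{bw} is
\[
\exp\Big\{\sqrt\veps\int f\cdot dW+\frac12\int D_0\,dt-\frac{\kappa^2\veps}2\|2f-D\|_\hh^2\Big\}.
\]
Its expectation is at most $1$ by the Cauchy--Schwarz inequality. As $\int|D_0|\,dt\le C$ and $\veps\le1$, this implies \eqref{key}.
\end{proof}

If $H\ge\frac12$, put $\Lambda=1$. If $H<\frac12$, put
\[
\beta=\frac1{2H}-1\in(0,1),\qquad S=2+\|\nabla^2\sigma\|_\infty,\qquad\Lambda=1+\veps^\beta\log S.
\]
The dependence on $S$ will be removed at the end of the proof. Let $\alpha_1=H-1/q$, and write $\|\cdot\|_p$ for the norm of $L^p(\QQ)$. Recall that $p=p_0/\veps$.

\begin{lemma}\label{lavg}
For $0\le s<t\le1$,
\begin{equation}\label{avg}
\|\nabla X_t(x)e\|_p\le e^{C\Lambda},\qquad\big\|(X_t(x)-X_s(x))/\jb x\big\|_p\le e^{C\Lambda}(t-s)^{\alpha_1}.
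\end{equation}
\end{lemma}

\begin{proof}[Proof for $H\ge\frac12$]
Let $Y_t$ be $\log|\nabla X_te|$, or $\log\jb{X_t}$, or a coordinate of $X_t/\jb{X_t}$. In each case $dY=f_0\,dt+\sqrt\veps f\cdot dW$, where $f_0,f$ are smooth functions of $(t,Z_t)$ bounded by $C\ell(t)$. Put $h=t-s$. By \eqref{hls} and H\"older's inequality,
\[
\|D\|_\hh\le C,\qquad\int_s^t|f_0|\,du+\|f\one_{[s,t]}\|_\hh\le Ch^{\alpha_1}.
\]
Applying \eqref{key} to $\pm2ph^{-\alpha_1}f\one_{[s,t]}$ and using $\veps p=p_0$, we find that
\[
\EE_\QQ\exp\{2ph^{-\alpha_1}|Y_t-Y_s|\}\le e^{Cp}.
\]
Hence $\|Y_t-Y_s\|_{2p}\le Ch^{\alpha_1}$ and $\|e^{|Y_t-Y_0|}\|_{2p}\le C$. This gives the first bound in \eqref{avg}. The second follows from the Cauchy--Schwarz inequality and
\[
|y-y'|\le(\jb y+\jb{y'})\Big(\Big|\frac y{\jb y}-\frac{y'}{\jb{y'}}\Big|+|\log\jb y-\log\jb{y'}|\Big).\qedhere
\]
\end{proof}

\begin{proof}[Proof for $H<\frac12$]
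Now the $\hh$-norms in \eqref{key} depend on the regularity of $Z$, which we estimate from \eqref{key} itself. We use the method of mixtures (cf.\ \cite{PKL}), through the identity
\begin{equation}\label{mix}
\int_\RR e^{aM-ka^2}\,\mathcal N(0,\tau)(da)=(1+2k\tau)^{-1/2}\exp\Big\{\frac{\tau M^2}{2(1+2k\tau)}\Big\},\qquad k\ge0.
\end{equation}

\emph{Step 1: an energy.} The function $\psi(u)=\min\{1,u^\beta,S^2u\}$ is nondecreasing, concave and subadditive on $[0,\infty)$. Every component $\varphi$ of $g$, $A$ or $D$ satisfies $|\varphi|\le C$ and $|\varphi(z)-\varphi(z')|^2\le C\psi(|z-z'|^2)$. For an interval $I\subset[0,1]$, put
\[
\Gamma_I=\iint_{I^2}\psi(|Z_t-Z_s|^2)|t-s|^{2H-2}\,ds\,dt,\qquad v_I=|I|^{2H}+\Gamma_I,\qquad\Gamma=v_{[0,1]}.
\]
These are finite because $Z$ is $C^1$ in time. We have $\int_I\int_{\RR\setminus I}|t-s|^{2H-2}ds\,dt=C|I|^{2H}$. Thus \eqref{gag} gives, for nonoverlapping intervals $I$ and real numbers $a_I$,
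\begin{equation}\label{hn}
\Big\|\sum_Ia_I\one_I\,\varphi(Z)\Big\|_\hh^2\le C\sum_Ia_I^2v_I.
\end{equation}
In particular, $\|D\|_\hh^2+\|g\one_{[0,t]}\|_\hh^2\le C\Gamma$. We claim that for every $k<\infty$,
\begin{equation}\label{energy}
\EE_\QQ\,e^{k\Gamma/\veps}\le e^{C_k\Lambda/\veps}.
\end{equation}

\emph{Step 2: sums of squared increments.} Fix $G\ge1$, $h\in(0,1)$, and a family of nonoverlapping intervals $I\subset[0,1]$ of length $h$. For a row $A^i$ of $A$, let $M_I=\sqrt\veps\int_IA^i\cdot dW$. By \eqref{key} and \eqref{hn},
\[
\EE_\QQ\Big[\one_{\{\Gamma\le2G\}}\exp\sum_I\big(a_IM_I-C_1\veps v_Ia_I^2\big)\Big]\le e^{CG}.
\]
Integrate each $a_I$ against $\mathcal N(0,1/(\veps G))$. On $\{\Gamma\le2G\}$ we have $v_I\le2G$ and $\sum_Iv_I\le h^{2H-1}+2G$. So \eqref{mix} and the bound $(1+2u)^{-1/2}\ge e^{-u}$ give
\begin{equation}\label{sq}
\EE_\QQ\Big[\one_{\{\Gamma\le2G\}}\exp\Big\{\frac c{\veps G}\sum_IM_I^2-\frac{C_1h^{2H-1}}G\Big\}\Big]\le e^{CG}.
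\end{equation}
Let $Y(h)=h^{-1}\int_0^{1-h}|Z_{t+h}-Z_t|^2dt$. This is the average over $u\in[0,h]$ of $\sum_I|Z_I|^2$, where $I$ runs through the intervals $[u+jh,u+(j+1)h]\subset[0,1]$. The drift satisfies $\sum_I|\int_IA_0\,dt|^2\le C$. Apply Jensen's inequality to \eqref{sq}, averaging over $u$ and $i$. We obtain a constant $C_2$, independent of $h$ and $G$, such that $T(h)=(Y(h)-C_2\veps h^{2H-1})_+$ satisfies
\begin{equation}\label{T}
\EE_\QQ\big[\one_{\{\Gamma\le2G\}}e^{cT(h)/(\veps G)}\big]\le e^{CG/\veps}.
\end{equation}

\emph{Step 3: proof of \eqref{energy}.} By concavity and subadditivity,
\[
\Gamma\le1+2\int_0^1\psi(hY(h))h^{2H-2}dh\le1+2\int_0^1\big[\psi(C_2\veps h^{2H})+\psi(hT(h))\big]h^{2H-2}dh.
\]
Since $2H\beta=1-2H$ and $H>\frac14$, the first term in brackets contributes at most
\[
C\veps^\beta\int_0^1\min\{h^{-1},S^2h^{4H-2}\}\,dh\le C\veps^\beta\log S.
\]
Again because $H>\frac14$, we can choose $\theta$ with $1-2H<\theta<\min\{\beta,\frac12\}$. Then $\psi(u)\le u^\theta$. Let $\bar T$ be the mean of $T(h)$ under the probability measure on $(0,1)$ proportional to $h^{\theta+2H-2}dh$. By Jensen's inequality,
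\[
\Gamma\le C_3(\Lambda+\bar T^\theta)
\]
for some $C_3\geq 1$, and \eqref{T} holds with $\bar T$ in place of $T(h)$. If $G\ge2C_3\Lambda$, then $\Gamma>G$ forces $\bar T\ge cG^{1/\theta}$. Therefore
\[
\QQ(G<\Gamma\le2G)\le\exp\{(CG-cG^{1/\theta-1})/\veps\}.
\]
As $1/\theta-1>1$, multiplying by $e^{2kG/\veps}$ and summing over $G=2^jC_3\Lambda$, $j\ge1$, proves \eqref{energy}.

\emph{Step 4: the gradient.} Apply \eqref{key} to $2pg\one_{[0,t]}$. By \eqref{lift}, the Cauchy--Schwarz inequality and \eqref{energy},
\[
\EE_\QQ|\nabla X_te|^p\le e^{Cp}\big(\EE_\QQ\,e^{C(\veps p^2+1)\Gamma}\big)^{1/2}\le e^{C\Lambda p}.
\]

\emph{Step 5: time increments.} Let $N=\sup_{s<t}(t-s)^{-H}\|X_t-X_s\|_p$. This is finite, because the coefficients are bounded and $\dot W$ is a stationary Gaussian process. Fix an interval $I$ of length $h$ and a row $\sigma^i$ of $\sigma$. Put $M=\sqrt\veps\int_I\sigma^i\cdot dW$ and $F=\|\sigma^i(X)\one_I\|_\hh$. Choose $\vartheta\in(\beta,1)$. Since $\sigma$ is bounded and Lipschitz,
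\[
F^2\le Ch^{2H}+C\iint_{I^2}|X_t-X_s|^{2\vartheta}|t-s|^{2H-2}\,ds\,dt.
\]
We have $2\vartheta H+2H-2>-1$, so Minkowski's inequality gives
\[
y:=h^H+\|F\|_{p/\vartheta}\le Ch^H(1+N^\vartheta).
\]
By \eqref{key} and $\Gamma\ge1$, there is $C_4$ such that $\EE_\QQ\exp\{aM-C_4\veps F^2a^2-C_4\Gamma\}\le1$ for all $a\in\RR$. Integrate against $\mathcal N(0,1/(\veps y^2))$, and put $w=1+2C_4F^2/y^2$. By \eqref{mix},
\[
\EE_\QQ\Upsilon\le1,\qquad\text{where }\Upsilon=w^{-1/2}\exp\Big\{\frac{M^2}{2\veps y^2w}-C_4\Gamma\Big\}.
\]
Solving for $M$, we get
\[
M^2\le2y^2w\cdot\veps\big(\log_+\Upsilon+\log w+C_4\Gamma\big).
\]
Here $\|w^{1/2}\|_{p/\vartheta}\le C$. Let $p'=p/(1-\vartheta)$. Since $\Upsilon$ and $w$ have bounded means, $\log_+\Upsilon$ and $\log w$ have $L^{p'}$ norms at most $Cp'\le C/\veps$. Also $\|\Gamma\|_{p'}\le\|e^\Gamma\|_{p'}\le e^{C\Lambda}$ by \eqref{energy}. H\"older's inequality now gives $\|M\|_p\le e^{C\Lambda}y$.

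The drift contributes at most $Ch^{1/2}\le Ch^H$ to the increment of $X$ over $I$. Hence $N\le e^{C\Lambda}(1+N^\vartheta)$. Since $\vartheta<1$, it follows that $N\le e^{C\Lambda}$ with a larger $C$.
\end{proof}

We now pass from averages over the initial point to suprema, and from $W$ to $B$.

\begin{lemma}\label{lsup}
The solution $\Phi$ of \eqref{sde} for a smooth pair of size at most $K$ satisfies $\tn\Phi_{\alpha,\eta,R}\le C_Re^{C\Lambda}$.
\end{lemma}

\begin{proof}
Increasing $p_0$ only strengthens the claim. So assume that $\nu=1-m/p_0$ satisfies $\nu\ge\eta$ and $\nu\alpha_1\ge\alpha$. For a matrix $Q$, the mean of $|Qe|^p$ over the sphere is at least $(|Q|^2/m)^{p/2}$, where $|Q|$ is the Hilbert--Schmidt norm. Also, the density of $\mu$ is bounded below over $O_R$. Since $p\ge p_0$, Lemma \ref{lavg} gives
\[
\big\|\,\|X_t\|_{W^{1,p_0}(O_R)}\big\|_{L^p(\PP)}\le C_Re^{C\Lambda},\qquad\big\|\,\|X_t-X_s\|_{L^{p_0}(O_R)}\big\|_{L^p(\PP)}\le C_Re^{C\Lambda}(t-s)^{\alpha_1}.
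\]
On $O_R$ we have the Morrey and Gagliardo--Nirenberg inequalities
\[
\|u\|_{C_b^\nu}\le C_R\|u\|_{W^{1,p_0}},\qquad\|u\|_\infty\le C_R\|u\|_{L^{p_0}}^\nu\|u\|_{W^{1,p_0}}^{1-\nu}.
\]
Together with H\"older's inequality, they give the asserted bound for $X$, uniformly in $\delta$. Let $\delta\to0$, using Proposition \ref{dec}(c), (R1) and Fatou's lemma.
\end{proof}

\begin{proof}[Proof of Proposition \ref{stab}]
Let $r\in(0,1]$. Suppose first that
\begin{equation}\label{close}
\Delta\le Kr^{\gamma_H}\qquad\text{and, if }H<\tfrac12,\qquad\|\nabla^2\sigma\|_\infty+\|\nabla^2\sigma'\|_\infty\le K/r.
\end{equation}
We turn the change of coefficients into a change of initial point. Take $\chi\in C_c^\infty(\RR)$ with $\chi(0)=0$ and $\chi(1)=1$. Consider the system for $(x,y)\in\RR^{m+1}$ in which $y$ stays constant and $x$ has coefficients
\[
(\tilde b,\tilde\sigma)=(b,\sigma)+\chi(y/r)\,(b'-b,\sigma'-\sigma).
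\]
Its size is at most $C$. For the drift, and for the diffusion coefficient when $H\ge\frac12$, this follows from $\Delta\le Kr$. When $H<\frac12$, the function $r^{-\gamma_H}(\sigma'-\sigma)(r\,\cdot)$ is bounded by $C$, and so is the $\beta$-H\"older seminorm of its gradient. It is therefore bounded in $C_b^{\gamma_H}$, as is its product with $\chi(y)$. Undoing the scaling does not increase this norm. In this case we also have $\|\nabla^2\tilde\sigma\|_\infty\le C/r$.

Started from $(x,0)$ and $(x,r)$, the first $m$ coordinates of the new system are $\Phi(x)$ and $\Phi'(x)$. Apply Lemma \ref{lsup} to it, with radius $R+1$ and exponents $\alpha'\in(\alpha,\alpha_1)$ and $\eta'\in(\eta,1)$. Writing $\tilde\Lambda$ for the corresponding value of $\Lambda$, we get
\[
\tn{\Phi-\Phi'}_{\alpha',\eta',R}\le C_Re^{C\tilde\Lambda},\qquad\sup_t\big\|\sup_{O_R}|\Phi_t-\Phi'_t|\,\big\|_{L^p(\PP)}\le C_Re^{C\tilde\Lambda}r^{\eta'}.
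\]
Interpolation gives $\tn{\Phi-\Phi'}_{\alpha,\eta,R}\le C_Re^{C\tilde\Lambda}r^{2c}$ for some $c>0$. The factor $e^{C\tilde\Lambda}$ is constant if $H\ge\frac12$, and is at most $Cr^{-C\veps^\beta}$ if $H<\frac12$. So there is $\veps_0$, independent of $R$, such that \eqref{close} implies
\begin{equation}\label{one}
\tn{\Phi-\Phi'}_{\alpha,\eta,R}\le C_Rr^c\qquad\text{for }\veps\le\veps_0.
\end{equation}
If $H\ge\frac12$, the first bound of the proposition is Lemma \ref{lsup}. The second follows from \eqref{one} with $r=\Delta$ when $0<\Delta\le1$, and from the first when $\Delta>1$.

Let $H<\frac12$. Let $\sigma^{(r)}$ be the convolution of $\sigma$ with an even mollifier at scale $r$, and let $\Phi^{(r)}$ be the flow for $(b,\sigma^{(r)})$. Then
\[
\|\sigma^{(r)}-\sigma\|_\infty\le Cr^{\gamma_H},\qquad\|\nabla^2\sigma^{(r)}\|_\infty\le C/r.
\]
Thus \eqref{one}, with a larger $K$, applies to $\Phi^{(r)}$ and $\Phi^{(r/2)}$. By (R1), $\Phi^{(r)}\to\Phi$ as $r\to0$. Summing over the scales $2^{-j}r$ gives $\tn{\Phi-\Phi^{(r)}}_{\alpha,\eta,R}\le C_Rr^c$, and likewise for $\Phi'$.

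Taking $r=1$ and applying Lemma \ref{lsup} to $\Phi^{(1)}$ proves the first bound. For the second we may assume $0<\Delta\le1$. With $r=\Delta^{1/\gamma_H}$, the estimate \eqref{one} also applies to $\Phi^{(r)}$ and $\Phi'^{(r)}$, and the triangle inequality completes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{wp}}
\begin{lemma}\label{lcauchy}
Fix $\alpha\in(0,H)$ and an approximating sequence. There is $\veps_0>0$, depending on the sequence only through its constant in Assumption \ref{ass}, with the following property. For all $R\ge1$, $a>0$ and $\tau\in(0,1)$, there is $n_0$ such that
\begin{equation}\label{cauchy}
\PP\big(\|X^{\veps,n}-X^{\veps,k}\|_{\alpha,R}>a\big)\le\tau^{1/\veps}\qquad\text{for all }n,k\ge n_0\text{ and }\veps\le\veps_0.
\end{equation}
\end{lemma}

\begin{proof}
Choose $\alpha'\in(\alpha,H)$ and $p_0\ge2$ with $1/p_0<\alpha'-\alpha$. Kolmogorov's chaining argument in the Banach space $C(O_R)$ gives
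\[
\big\|\,\|\Xi\|_{\alpha,R}\big\|_{L^p(\PP)}\le C\sum_{j\ge0}2^{j(\alpha+1/p-\alpha')}\,\tn\Xi_{\alpha',\eta,R}\le C\tn\Xi_{\alpha',\eta,R},
\]
uniformly in $p\ge p_0$. For $M\ge1$, consider the smooth pair
\[
(b_n,\sigma_n)+\zeta(x/M)\,(b_k-b_n,\sigma_k-\sigma_n).
\]
Its size is bounded independently of $n,k,M$; for $H\ge\frac12$ this uses the linear growth of the coefficients. By \eqref{conv}, its distance $\Delta_{n,k,M}$ from $(b_n,\sigma_n)$ tends to zero as $n,k\to\infty$. On the event $\|X^{\veps,k}\|_{\alpha,R}<M$, its flow agrees with $X^{\veps,k}$ on $O_R$. Proposition \ref{stab} (with $\alpha'$) and Markov's inequality therefore bound the probability in \eqref{cauchy} by
\[
(C_R/M)^p+(C_R\Delta_{n,k,M}^c/a)^p.
\]
Choose first $M$ and then $n_0$ so that both bases are at most $\tau/2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{wp}(a)]
For $\veps\le\veps_0$, the lemma shows that $X^{\veps,n}$ is Cauchy in probability in $\cle_\alpha$.

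For larger $\veps$, we rescale time. The substitution $t=s+hu$ turns the equation on $[s,s+h]$ into an equation on $[0,1]$. The new equation is driven by the fBm $h^{-H}(B_{s+hu}-B_s)$, has noise parameter $\veps h^{2H}$, and has coefficients $hb(s+hu,x)$ and $\sigma(s+hu,x)$. Approximating sequences are carried to approximating sequences with the same constant. Divide $[0,1]$ into finitely many intervals with $\veps h^{2H}\le\veps_0$. The flows converge on each interval. Concatenation of flows is continuous for locally uniform convergence, so they converge on $[0,1]$.

The limit is adapted. Interlacing two approximating sequences shows that it does not depend on the sequence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{wp}(b)]
We use the flow argument that Shaposhnikov \cite{Sh} gave for Davie's uniqueness theorem \cite{D1}. Take the approximating sequence obtained by mollification. It retains the bounds in (P1) or (P2), uniformly on each ball.

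By part (a), along a subsequence the smooth flows $\Phi^n_{s,t}$ converge almost surely to flows $\Phi_{s,t}$, for all dyadic $s$, uniformly in $t\in[s,1]$ and locally uniformly in space. We have $\Phi_{0,t}=X^\veps_t$, and $\Phi_{s,t}=\Phi_{u,t}\circ\Phi_{s,u}$ for dyadic $s\le u\le t$.

Apply (R4) to the coefficients cut off outside a large ball. It gives $\theta>1$ and, for each $R$, random $h_0>0$ and $C<\infty$ with the following property. For all $n$, $s$ and $|y|\le R$, the path $\Phi^n_{s,\cdot}(y)$ stays in $O_{R+1}$ and satisfies \eqref{davie}, with coefficients $(b_n,\sigma_n)$, up to time $s+h_0$. These bounds pass to the limit. Using the flow property of $\Phi^n$ at arbitrary times, we see in particular that every $X^\veps(x)$ is a pathwise solution.

For $\eta<1$, Proposition \ref{stab}, the time change above and Fatou's lemma give $h_\eta>0$ such that $\EE\|\Phi_{s,t}\|_{C_b^\eta(O_R)}\le C_R$ for all dyadic $s\le t\le s+h_\eta$. By Markov's inequality and the Borel--Cantelli lemma, the following holds almost surely. For all rational $\eta\in(0,1)$, all integers $R$ and all dyadic $s<t\le s+h_\eta$,
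\begin{equation}\label{bc}
\sum_{u\in2^{-j}\mathbb Z\cap[s,t]}\|\Phi_{u,t}\|_{C_b^\eta(O_R)}\le j^22^j\qquad\text{for all large }j.
\end{equation}

Fix a realization with all these properties, and let $Y$ be any pathwise solution. Compare \eqref{davie} for $Y$ and for $\Phi_{u,\cdot}(Y_u)$. Gronwall's inequality gives, for some $\theta>1$,
\[
|Y_{u+h}-\Phi_{u,u+h}(Y_u)|\le Ch^\theta
\]
for all dyadic $u$ and small $h$. Choose a rational $\eta<1$ with $\theta\eta>1$. For dyadic $s<t\le s+h_\eta$ and $h=2^{-j}$ with $j$ large,
\[
Y_t-\Phi_{s,t}(Y_s)=\sum_{u\in h\mathbb Z\cap[s,t)}\big[\Phi_{u+h,t}(Y_{u+h})-\Phi_{u+h,t}(\Phi_{u,u+h}(Y_u))\big].
\]
By \eqref{bc}, the right side is $O(j^22^{j(1-\theta\eta)})$, which tends to zero. Thus $Y_t=\Phi_{s,t}(Y_s)$. The flow property and continuity now give $Y=X^\veps(Y_0)$.
\end{proof}

\subsection{Proof of Theorem \ref{ldp}}
Fix an approximating sequence, and let $\clg_n(v)(x)$ solve \eqref{skel} with coefficients $(b_n,\sigma_n)$.

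\begin{lemma}\label{lskel}
Equation \eqref{skel} has a unique solution. For every $\alpha<H$, we have $\clg_n\to\clg$ in $\cle_\alpha$, uniformly on bounded subsets of $\clh_H$.
\end{lemma}

\begin{proof}
Restrict $x$ and $v$ to closed balls. By interpolation, it suffices to prove uniform convergence and a uniform $H$-H\"older bound. If $H\ge\frac12$, all assertions follow from \eqref{cm1}, \eqref{conv} and Gronwall's inequality.

Let $H<\frac12$. The coefficients are uniformly bounded and Lipschitz, and $\rho<2$. Hence Young's estimate and \eqref{cm2} give the a priori bound $\|y\|_{\rho\text{-var};[s,t]}\le C(t-s)^H$, for solutions of \eqref{skel} and of its approximations.

The difference of two solutions $y,y'$ of \eqref{skel} solves the linear equation $d(y-y')=dQ\,(y-y')$, where
\[
Q_t=\int_0^ta_s\,ds+\sum_j\int_0^t\Big(\int_0^1\nabla\sigma_j(uy_s+(1-u)y'_s)\,du\Big)dv^j_s
\]
and $a$ is a bounded measurable matrix. The integrand in parentheses has finite $\rho/(\gamma_H-1)$-variation, and $\gamma_H>\rho$. So $Q$ is well defined by Young integration and has finite $\rho$-variation. Linear Young equations have unique solutions, and hence $y=y'$.

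Now let $x_n\to x$, and let $v_n\to v$ weakly in $\clh_H$, hence uniformly. By the a priori bound, the paths $\clg_n(v_n)(x_n)$ are precompact in the uniform norm. Young integrals converge under uniform convergence with bounded $\rho$-variation. Together with \eqref{conv}, this shows that every limit point solves \eqref{skel}. We obtain existence, and $\clg_n(v_n)(x_n)\to\clg(v)(x)$. In the same way, $\clg(v_n)(x_n)\to\clg(v)(x)$. The argument applies to every subsequence, and balls in $\clh_H$ are weakly compact, so the convergence is uniform.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ldp}]
We use \cite[Theorem 4.2.23]{DZ}, which reads as follows. Suppose that $\xi^\veps$ satisfies an LDP with rate function $J$. Let $F_n$ be continuous maps into a metric space that converge to a measurable map $F$, uniformly on the level sets of $J$. If
\begin{equation}\label{ega}
\lim_{n\to\infty}\limsup_{\veps\to0}\veps\log\PP\big(\mathrm{dist}(F_n(\xi^\veps),X^\veps)>a\big)=-\infty\qquad\text{for all }a>0,
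\end{equation}
then $X^\veps$ satisfies an LDP with rate function $\phi\mapsto\inf\{J(\xi):F(\xi)=\phi\}$.

Let $\xi^\veps$ be the lift of $\sqrt\veps B$ in the $\alpha'$-H\"older rough path space, where $\max\{\alpha,\frac14\}<\alpha'<H$. It satisfies an LDP by (R3). Let $F_n$ be the solution map for $(b_n,\sigma_n)$, which is continuous into $\cle_\alpha$ by (R1). Let $F$ equal $\clg(v)$ at the lift of $v\in\clh_H$, and zero elsewhere. Lemma \ref{lskel} gives the required uniform convergence.

Letting $k\to\infty$ in \eqref{cauchy}, we get $\PP(\|X^{\veps,n}-X^\veps\|_{\alpha,R}>a)\le\tau^{1/\veps}$ for $n\ge n_0$ and $\veps\le\veps_0$. Since $R$, $a$ and $\tau$ are arbitrary, \eqref{ega} holds for the metric $\sum_{R=1}^\infty2^{-R}\min\{1,\|\cdot\|_{\alpha,R}\}$. This proves the LDP in $\cle_\alpha$. The statement for fixed $x$ follows from the contraction principle.
\end{proof}

\subsection{Proof of Theorem \ref{sharp}}
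Fix $\gamma'\in(\gamma,\gamma_H)$.

\begin{proof}[Proof for $H\ge\frac12$]
This is Peano's example. Take $m=d=1$, $b=0$ and $\sigma(x)=\min\{|x|^{\gamma'},1\}$. Let $s_n$ be the convolution of $\sigma$ with a mollifier supported in $[-\frac1n,\frac1n]$. Both $s_n-s_n(0)$ and $s_n+n^{-\gamma'}$ converge to $\sigma$ in $C_b^\gamma$.

For the first sequence, the solution from $0$ vanishes identically. For the second, it equals $F_n^{-1}(\sqrt\veps B)$, where $F_n(x)=\int_0^x(s_n(y)+n^{-\gamma'})^{-1}dy$. Since $s_n+n^{-\gamma'}\ge\sigma$, dominated convergence shows that these solutions converge to $F^{-1}(\sqrt\veps B)\not\equiv0$, where $F(x)=\int_0^xdy/\sigma(y)$. Interlace the two sequences.

Finally, $F^{-1}(v)$ solves \eqref{skel} with $x=0$ for every $v\in\clh_H$. So $I_0$ is finite at nonzero paths, and the solution $X^\veps\equiv0$ violates the large deviation bound for open sets.
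\end{proof}

\begin{proof}[Proof for $H<\frac12$]
We amplify a small discrepancy through a cascade of shears at increasing scales. Explosive separation of this kind was used for additive noise by Hess-Childs and Rowan \cite{HR}. Constants in this proof may depend on $\veps$.

Choose an integer $M$ with $M(\gamma_H-\gamma')\ge3$, and put $r_k=2^{-Mk}$. Take $\chi\in C_c^\infty((\frac12,1))$ equal to $1$ on $[0.6,0.9]$. Write $[k]\in\{0,1\}$ for the parity of $k$. With $m=4$ and $d=3$, the $n$-th system is $d\tau=dt$, $dw=\sqrt\veps\,dB^3$, and, for $j\in\{0,1\}$,
\[
dy^j=\sqrt\veps\sum_{1\le k\le n,\ [k]=j}r_k^{\gamma'}\chi(2^k\tau)\Big[\cos\frac{w+y^{1-j}}{r_k}\,dB^1+\sin\frac{w+y^{1-j}}{r_k}\,dB^2\Big].
\]
The coefficient of the $k$-th term has $C_b^\gamma$ norm $O(r_k^{\gamma'-\gamma})$. Hence the diffusion coefficients converge in $C_b^\gamma$.

We need two estimates. First, let $f$ be a deterministic H\"older function of order greater than $\frac12-H$, supported in $[s,1]$. Take $\delta=0$ in Proposition \ref{dec}. Then $U(f)$ has variance $\|f\|_\hh^2$ and is independent of $B$ on $[0,s]$. From the multiplier of $U$ we see that $\EE[U(f)B(f)]=\sin(\pi H)\|f\|_\hh^2$. By the Cauchy--Schwarz inequality,
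\begin{equation}\label{lnd}
\mathrm{Var}\big(B(f)\mid B_u,\ 0\le u\le s\big)\ge\sin^2(\pi H)\|f\|_\hh^2.
\end{equation}

Second, let $f_k(t)=\chi(2^kt)e^{iw_t/r_k}$, with values in $\mathbb C=\RR^2$, and let $h=r_k^{1/H}$. Since $|e^{i\xi h}-1|^2\le4|\xi h|^{1-2H}$, we have for large $k$
\[
\|f_k\|_\hh^2\ge ch^{2H-1}\|f_k(\cdot+h)-f_k\|_{L^2}^2\ge ch^{2H-1}\int_{0.6\cdot2^{-k}}^{0.8\cdot2^{-k}}\big|e^{i(w_{t+h}-w_t)/r_k}-1\big|^2dt.
\]
By scaling, the integrand has a positive mean that is independent of $k$ and $t$. The correlation between functions of two jointly Gaussian variables is at most the absolute correlation of the variables (Gebelein's inequality). So the covariance of the integrand at times $s,t$ is $O((1+|t-s|/h)^{2H-2})$, and the integral has variance $O(2^{-k}h)$. By Chebyshev's inequality, for a suitable $c>0$ the event
\[
E_k=\big\{\|f_k\|_\hh\ge c2^{-k/2}r_k^{1-\gamma_H}\big\}
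\]
satisfies $\PP(E_k^c)\le C2^kh\le C2^{-k}$.

Now compare the solutions from $0$ of the systems with indices $n$ and $n-1$. For $k\le n$, let $d_k$ be the difference of their coordinates $y^{[k]}$ at time $2^{-k}$. Put $a_n=1$, and $a_k=|e^{id_{k+1}/r_k}-1|$ for $k<n$. Let $\mathcal F_k$ be generated by all of $B^3$ and by $(B^1,B^2)$ on $[0,2^{-k-1}]$.

During $[2^{-k-1},2^{-k}]$, the coordinate $y^{[k+1]}$ is constant. The increment of $y^{[k]}$ is therefore a Wiener integral against $(B^1,B^2)$ with an $\mathcal F_k$-measurable integrand. (To identify the rough integral with the Wiener integral, factor out $y^{[k+1]}$ by the addition formulas, and approximate only $B^1,B^2$ as in Proposition \ref{dec}(c).) The difference of the two integrands is $f_k$ times an $\mathcal F_k$-measurable complex number of modulus $\sqrt\veps\,r_k^{\gamma'}a_k$.

Thus $d_k$ is Gaussian given $\mathcal F_k$. On $E_k\cap\{a_k\ge2^{-k}\}$, by \eqref{lnd}, its conditional standard deviation is at least
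\[
c2^{-3k/2}r_k^{1+\gamma'-\gamma_H}\ge c2^{3k/2}r_k\ge r_{k-1}
\]
for all $k\ge k_0$, where $k_0$ does not depend on $n$. A Gaussian variable of variance at least one, reduced modulo $2\pi$, has a density bounded by a universal constant. Therefore
\[
\PP\big(a_k\ge2^{-k},\ a_{k-1}<2^{1-k}\big)\le C2^{-k},\qquad k_0\le k\le n.
\]
Increase $k_0$ so that these bounds sum to at most $\frac12$. Then $a_{k_0-1}\ge2^{1-k_0}$ with probability at least $\frac12$. Consequently,
\[
\PP\big(\|X^{\veps,n}(0)-X^{\veps,n-1}(0)\|_\infty\ge2^{1-k_0}r_{k_0-1}\big)\ge\tfrac12\qquad\text{for every }n>k_0,
\]
and the sequence is not Cauchy in probability.
\end{proof}

\begin{thebibliography}{99}
\small
\bibitem{BS} A. Budhiraja and X. Song, Large deviation principles for stochastic dynamical systems with a fractional Brownian noise, arXiv:2006.07683.
\bibitem{CQ} L. Coutin and Z. Qian, Stochastic analysis, rough path analysis and fractional Brownian motions, \emph{Probab. Theory Related Fields} 122 (2002).
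\bibitem{Cr} A. B. Cruzeiro, \'Equations diff\'erentielles ordinaires: non explosion et mesures quasi-invariantes, \emph{J. Funct. Anal.} 54 (1983).
\bibitem{D1} A. M. Davie, Uniqueness of solutions of stochastic differential equations, \emph{Int. Math. Res. Not.} (2007).
\bibitem{D2} A. M. Davie, Differential equations driven by rough paths: an approach via discrete approximation, \emph{Appl. Math. Res. Express} (2008).
\bibitem{PKL} V. H. de la Pe\~na, M. J. Klass and T. L. Lai, Self-normalized processes: exponential inequalities, moment bounds and iterated logarithm laws, \emph{Ann. Probab.} 32 (2004).
\bibitem{DZ} A. Dembo and O. Zeitouni, \emph{Large Deviations Techniques and Applications}, 2nd ed., Springer, 1998.
\bibitem{FW} M. I. Freidlin and A. D. Wentzell, \emph{Random Perturbations of Dynamical Systems}, Springer, 1984.
\bibitem{FV1} P. Friz and N. Victoir, A variation embedding theorem and applications, \emph{J. Funct. Anal.} 239 (2006).
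\bibitem{FV2} P. Friz and N. Victoir, Large deviation principle for enhanced Gaussian processes, \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 43 (2007).
\bibitem{FV} P. Friz and N. Victoir, \emph{Multidimensional Stochastic Processes as Rough Paths}, Cambridge University Press, 2010.
\bibitem{HR} E. Hess-Childs and K. Rowan, Sharp pathwise nonuniqueness for additive SDEs, arXiv:2604.23883.
\bibitem{LQZ} M. Ledoux, Z. Qian and T. Zhang, Large deviations and support theorem for diffusion processes via rough paths, \emph{Stochastic Process. Appl.} 102 (2002).
\bibitem{L} T. Lyons, Differential equations driven by rough signals, \emph{Rev. Mat. Iberoamericana} 14 (1998).
\bibitem{LZ} T. Lyons and W. Zheng, A crossing estimate for the canonical process on a Dirichlet space and a tightness result, \emph{Ast\'erisque} 157--158 (1988).
\bibitem{MM} T. Matsuda and A. Mayorcas, Pathwise uniqueness for multiplicative Young and rough differential equations driven by fractional Brownian motion, arXiv:2312.06473.
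\bibitem{MP} T. Matsuda and N. Perkowski, An extension of the stochastic sewing lemma and applications to fractional stochastic calculus, arXiv:2206.01686.
\bibitem{MMV} J. M\'emin, Y. Mishura and E. Valkeila, Inequalities for the moments of Wiener integrals with respect to a fractional Brownian motion, \emph{Statist. Probab. Lett.} 51 (2001).
\bibitem{MS} A. Millet and M. Sanz-Sol\'e, Large deviations for rough paths of the fractional Brownian motion, \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 42 (2006).
\bibitem{NR} D. Nualart and A. R\u{a}\c{s}canu, Differential equations driven by fractional Brownian motion, \emph{Collect. Math.} 53 (2002).
\bibitem{Sh} A. V. Shaposhnikov, Some remarks on Davie's uniqueness theorem, \emph{Proc. Edinb. Math. Soc.} 59 (2016).
\end{thebibliography}
\end{document}
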